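\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\alt}{A}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Ree}{Ree}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GaL}{\Gamma L}
\DeclareMathOperator{\AGaL}{A\Gamma L}
\DeclareMathOperator{\PGaL}{P\Gamma L}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
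\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathrm M}
\newcommand{\z}{{\mathbf 0}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{A short proof that $2$-neighbour-transitive codes\\ have one-dimensional alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\C$ be a $2$-neighbour-transitive code with minimum distance at least $5$ in the Hamming graph $H(n,q)$. A theorem of Hawtin says that the group induced on the alphabet by the automorphisms of $\C$ lies in $\AGaL_1(q)$. We give a short proof of this theorem, based on a double count in conjugacy classes and on averaging a codeword over a subgroup. The proof uses the list of almost-simple $2$-transitive groups. It does not use Hering's list of transitive linear groups, Zsigmondy's theorem, or any earlier classification of codes.
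\end{abstract}

\section{Introduction}

The study of $2$-neighbour-transitive codes was begun by Gillespie, Giudici, Hawtin and Praeger \cite{ef2nt} as a step towards classifying completely transitive codes. A \emph{code} $\C$ is a set of vertices of a Hamming graph $H(n,q)=H(\N,\Q)$, with set of entries $\N$ and alphabet $\Q$. It is \emph{non-trivial} if $1<|\C|<q^n$. We write $\C_s$ for the set of vertices whose distance from $\C$ is exactly $s$.

\begin{definition}
Let $G\leq\Aut(\C)$. The code $\C$ is \emph{$(G,2)$-neighbour-transitive} if each of $\C$, $\C_1$ and $\C_2$ is a $G$-orbit.
\end{definition}

The stabiliser $G_i$ of an entry $i$ induces a group $G_i^{\Q_i}$ on the copy $\Q_i$ of the alphabet in that entry. Our purpose is to give a new proof of the following theorem of Hawtin \cite[Theorem~1.2]{hawtin}. Here $0$ is a distinguished element of $\Q$, $\Q^\times=\Q\setminus\{0\}$, $\z=(0,\ldots,0)$ and $\Diag_n(H)=\{(h,\ldots,h)\mid h\in H\}$.

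\begin{theorem}\label{thm:main}
Let $\C$ be a non-trivial $(G,2)$-neighbour-transitive code in $H(n,q)$ that contains $\z$ and has minimum distance $\delta\geq5$. Let $K$ be the kernel of the action of $G$ on $\N$, and let $i\in\N$.
\begin{enumerate}[$(1)$]
\item The group $G_i^{\Q_i}$ is a $2$-transitive subgroup of $\AGaL_1(q)$.
\item There is a subgroup $H$ of $\Sym(\Q)_0$, semi-regular on $\Q^\times$, such that $K_\z\cong\Diag_n(H)$.
\end{enumerate}
\end{theorem}

The proof in \cite{hawtin} rests on three earlier papers: the classification of the codes with $K=1$ in \cite{ef2nt}, the exclusion of almost-simple alphabet groups in \cite{aas}, and a reduction to additive subcodes in \cite{minimal}. It then works through Hering's list of transitive linear groups, comparing it with the list of $2$-homogeneous groups by means of Zsigmondy's theorem. We use none of the three code-theoretic results, nor the theorems of Hering and Zsigmondy. The proof still depends on the classification of finite simple groups, through the list of almost-simple $2$-transitive groups.

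Two observations shorten the argument. First, let a group permute blocks of size $b\geq 2$ faithfully, and let it be transitive on pairs of points from different blocks. Then $b$ divides the number of elements of any conjugacy class that take one given block to another (Lemma~\ref{lem:count}). Applied to $3$-cycles, transvections and unipotent elements, this deals with each infinite family of $2$-transitive groups in a few lines. Second, the one configuration that survives is excluded by summing the images of a codeword under a subgroup, which gives a codeword of weight one (Lemma~\ref{lem:affine}).

Permutation groups of the kind just described were classified by Reid \cite{reid}, who calls them block-faithful $2$-by-block-transitive groups. Proposition~\ref{prop:blocks} below can be extracted from his Theorem~1.3 and Corollary~1.4. That classification is long and uses Hering's theorem and computer calculation, so we prove what we need directly. Other ideas taken from earlier work are credited where they appear.

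\begin{remark}
Two delicate steps in the arXiv version of \cite{hawtin} are avoided here. The proof of Lemma~3.4 there takes the centraliser of $\F_{p^k}^\times$ in $\GaL_{d/k}(p^k)$ to be $\F_{p^k}^\times$, whereas it is $\GL_{d/k}(p^k)$. Also, that lemma concerns $G_{\z,i}$, which could a priori induce less than a full point stabiliser of $G_i^{\Q_i}$. We work with the linear parts of all elements of $G$. The constructions of examples in \cite{hawtin} are independent of Theorem~\ref{thm:main} and are not considered here.
\end{remark}

Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:entries} contains the group-theoretic part of the argument, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:alphabet}.

\section{Preliminaries}\label{sec:prelim}

We call the elements of the disjoint union $\bigsqcup_{i\in\N}\Q_i$ \emph{symbols}. A vertex $\alpha$ of $\Gamma=H(\N,\Q)$ is a choice of one symbol $\alpha_i$ from each $\Q_i$, and its \emph{weight} is the number of non-zero $\alpha_i$. The set of vertices at distance $s$ from $\alpha$ is denoted $\Gamma_s(\alpha)$. Since $\Aut(\Gamma)=\Sym(\Q)\wr\Sym(\N)$, automorphisms of $\Gamma$ are the same as permutations of the symbols that permute the sets $\Q_i$. Subscripts on groups denote stabilisers, and superscripts denote induced permutation groups.

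\subsection{Permutation groups}

Besides the Feit--Thompson theorem \cite{FT} that groups of odd order are soluble, and Wedderburn's theorem that finite division rings are fields, we quote two results. The first is Burnside's theorem \cite[Theorem~4.1B]{DM}: a finite $2$-transitive group has a unique minimal normal subgroup, its socle, which is either elementary abelian and regular, or non-abelian simple and non-regular. The second is the following; see \cite[Table~7.4]{cameron} and \cite[Section~7.7]{DM}, or \cite[Section~2.2]{reid} for a table of the point stabilisers.

\begin{theorem}\label{thm:list}
Let $Y$ be a $2$-transitive group on a set $\N$ of size $n$, with non-abelian socle $T$. Up to permutation isomorphism, one of the following holds.
\begin{enumerate}[\upshape(a)]
\item $T=\alt_n$ with $n\geq6$.
\item $Y=\Sp_{2m}(2)$ with $m\geq3$, acting on the quadratic forms of one type that polarise to the symplectic form.
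\item $T$ is $\PSL_2(r)$, $\PSU_3(r)$, $\Sz(r)$ or $\Ree(r)'$, and $n-1$ is a power of the prime power $r$. The stabiliser $Y_i$ has a normal subgroup $U_i$, regular on $\N\setminus\{i\}$, with $Y_i/U_i$ metacyclic.
\item $\PSL_t(r)\leq Y\leq\PGaL_t(r)$ with $t\geq3$, acting on the points of $\PG_{t-1}(r)$.
\item $Y$ and $n$ are as in Table~\ref{tab:sporadic}. Here $Y_i$ is almost-simple, and its socle $R$ has index at most $2$.
\end{enumerate}
Moreover, a non-abelian simple group has at most two inequivalent actions of any given degree as the socle of a $2$-transitive group.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
$Y$ & $n$ & $R$ & $|Y_{i,j}|$ & $b_0$ & indices\\
\hline
$\PSL_2(11)$ & $11$ & $\alt_5$ & $6$ & $1$ & none\\
$\M_{11}$ & $11$ & $\alt_6$ & $72$ & $6$ & $6$\\
$\M_{11}$ & $12$ & $\PSL_2(11)$ & $60$ & $2$ & none\\
$\M_{12}$ & $12$ & $\M_{11}$ & $720$ & $12$ & $11$, $12$\\
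$\alt_7$ & $15$ & $\PSL_3(2)$ & $12$ & $2$ & none\\
$\M_{22}$, $\M_{22}.2$ & $22$ & $\PSL_3(4)$ & $960$, $1920$ & $8$ & none\\
$\M_{23}$ & $23$ & $\M_{22}$ & $20160$ & $24$ & $22$\\
$\M_{24}$ & $24$ & $\M_{23}$ & $443520$ & $24$ & $23$\\
$\mathrm{HS}$ & $176$ & $\PSU_3(5)$ & $1440$ & $12$ & none\\
$\mathrm{Co}_3$ & $276$ & $\mathrm{McL}$ & $6531840$ & $432$ & $275$\\
\hline
\end{tabular}
\caption{The groups in Theorem~\ref{thm:list}(e). Here $b_0$ is the largest integer whose square divides $|Y_{i,j}|=|Y|/(n(n-1))$. The last column gives the indices, not exceeding $b_0$, of the maximal subgroups of $R$; see \cite{atlas}.}
\label{tab:sporadic}
\end{table}

The next lemma is a classical and easy part of Huppert's work on soluble $2$-transitive groups \cite{huppert}.

\begin{lemma}\label{lem:supersoluble}
Let $L\leq\GL_d(p)$ be supersoluble and transitive on non-zero vectors. Then $L\leq\GaL_1(p^d)$.
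\end{lemma}

\begin{proof}
Let $A$ be a maximal abelian normal subgroup of $L$. Then $C_L(A)=A$, since otherwise $C_L(A)/A$ would contain a non-trivial cyclic normal subgroup of $L/A$, whose preimage would be abelian. By Clifford's theorem, $\F_p^d$ is a direct sum of homogeneous $A$-components, permuted by $L$. By transitivity every vector lies in a component, so there is only one. Hence the $\F_p$-span $E$ of $A$ is a field. Now $L$ normalises $E$ and $L/A$ embeds in $\Aut(E)$, so
\[
p^d-1\leq|L|\leq(|E|-1)\,|\Aut(E)|<|E|^2-1.
\]
Thus $\F_p^d$ has dimension one over $E$, and $L$ acts $E$-semilinearly.
\end{proof}

\subsection{\texorpdfstring{$2$}{2}-Neighbour-transitive codes}

The following facts come from \cite[Propositions~2.5 and~2.7]{ef2nt}; we include the proof.

\begin{lemma}\label{lem:local}
Under the hypotheses of Theorem~\ref{thm:main}, $G_\z$ is transitive on $\Gamma_1(\z)$ and on $\Gamma_2(\z)$, and hence is $2$-homogeneous and primitive on $\N$. Also, $G_i^{\Q_i}$ is $2$-transitive.
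\end{lemma}

\begin{proof}
Let $s\in\{1,2\}$. As $\delta\geq5$, each vertex of $\Gamma_s(\z)$ lies in $\C_s$ and has $\z$ as its only nearest codeword. So an element of $G$ taking one such vertex to another fixes $\z$. This proves the first assertion, since $n\geq\delta\geq5$. It follows that $G=G_\z G_i$, so $G_i$ is transitive on $\C$. Some codeword is non-zero in entry $i$, so $G_i$ moves $0\in\Q_i$. Finally, $G_{\z,i}$ is transitive on $\Q_i^\times$.
\end{proof}

An \emph{entrywise map} of a code $\D$ is a tuple $e=(e_i)_{i\in\N}$ of maps $e_i:\Q_i\to\Q_i$, each fixing $0$, such that $\D^e\subseteq\D$. The maps $e_i$ need not be bijective. The next proof is the minimum-weight argument of \cite[Lemma~3.1]{hawtin}, applied to these more general maps.

\begin{lemma}\label{lem:rigid}
Let $\D$ be a code with minimum distance $d\geq2$ that has a codeword of weight $d$. Suppose that $\D$ is invariant under a subgroup of $\Aut(\Gamma)_\z$ that is transitive on $\Gamma_2(\z)$.
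\begin{enumerate}[$(1)$]
\item For $i\neq j$, $a\in\Q_i^\times$ and $a'\in\Q_j^\times$, some $\alpha\in\D$ of weight $d$ has $\alpha_i=a$ and $\alpha_j=a'$.
\item Two entrywise maps of $\D$ that agree on one non-zero symbol are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds for some pair of symbols, and hence for all by transitivity. Suppose that $e$ and $f$ agree on $a\in\Q_i^\times$, and take any $j$, $a'$ and $\alpha$ as in (1). The codewords $\alpha^e$ and $\alpha^f$ agree in entry $i$ and vanish wherever $\alpha$ does. Their distance is therefore less than $d$, so they are equal. Thus $e_j=f_j$ for all $j\neq i$. Repeating the argument from a symbol in $\Q_j^\times$ gives $e_i=f_i$.
\end{proof}

In the setting of Theorem~\ref{thm:main}, this lemma applies to $\C$, by Lemma~\ref{lem:local} and the transitivity of $G$ on $\C$.

\section{Action on the entries}\label{sec:entries}

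Throughout this section a finite group $Y$ acts on a disjoint union $\bigsqcup_{i\in\N}B_i$ of $n\geq5$ \emph{blocks}, each of size $b\geq2$, and permutes the blocks. Following \cite{reid}, two points are \emph{distant} if they lie in different blocks. We assume that
\begin{equation}\label{eq:hyp}
\text{$Y$ is faithful on $\N$ and transitive on unordered pairs of distant points.}\tag{$*$}
\end{equation}
In particular, $Y$ is $2$-homogeneous and hence primitive on $\N$. Fix distinct $i,j\in\N$. For a subset $\Sigma\subseteq Y$ that is closed under conjugation, put
\[
\mu(\Sigma)=|\{g\in\Sigma\mid i^g=j\}|.
\]

\begin{lemma}\label{lem:count}
Assume \eqref{eq:hyp}.
\begin{enumerate}[$(1)$]
\item $Y$ is $2$-transitive on $\N$ with non-abelian socle, and $Y_{i,j}$ is transitive on $B_i\times B_j$.
\item Each point of $B_i$ is taken to each point of $B_j$ by exactly $\mu(\Sigma)/b$ elements of $\Sigma$. In particular, $b$ divides $\mu(\Sigma)$.
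\end{enumerate}
\end{lemma}

\begin{proof}
A non-trivial abelian normal subgroup of $Y$ would be regular on $\N$, so each of its orbits would meet each block once. Some distant pairs would then lie within an orbit and others would not, contrary to \eqref{eq:hyp}; compare \cite[Corollary~2.4]{reid}. So $Y$ has no such subgroup. It is therefore insoluble, and contains an involution. This involution moves a block and so interchanges two distant points. Hence $Y$ is transitive on \emph{ordered} distant pairs, and (1) follows.

By (1), the number of elements of $\Sigma$ taking $\omega$ to $\omega'$ is the same for all $(\omega,\omega')\in B_i\times B_j$. Fixing $\omega$ and summing over $\omega'$ gives (2).
\end{proof}

We shall often use the fact that the orbits of a normal subgroup of a transitive group have a common length, which divides the degree. An \emph{elation} of $\PG_{t-1}(r)$ is a collineation induced by a transvection; its fixed points are the points of its axis.

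\begin{proposition}\label{prop:blocks}
Assume \eqref{eq:hyp} and let $b\geq3$. Then one of the following holds.
\begin{enumerate}[$(1)$]
\item $n-1$ is a prime power and $Y_i^{B_i}$ is metacyclic.
\item $Y$ is as in Theorem~\ref{thm:list}\textup{(d)}, and the group $U_i$ formed by the identity and the elations with centre $i$ acts trivially on $B_i$. Moreover, either $Y_i^{B_i}$ is metacyclic, or $U_i\cap Y_j$ acts non-trivially on $B_j$ for every $j\neq i$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:count} to each case of Theorem~\ref{thm:list}.

\smallskip
(a) The $3$-cycles have $\mu=n-2$, so $b\leq n-2$. The simple group $\alt_{n-1}$ then acts trivially on $B_i$, giving $b\leq|Y_i:\alt_{n-1}|\leq2$, a contradiction.

\smallskip
(b) The transvection $x\mapsto x+(x,v)v$ takes a quadratic form $\theta$ to $\theta+(1+\theta(v))(\,\cdot\,,v)$. So the difference of the forms $i$ and $j$ determines $v$, and the transvections have $\mu=1$. This contradicts $b\geq3$.

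\smallskip
(c) Let $\Sigma$ consist of the non-identity elements of the conjugates $U_k$ ($k\in\N$) of $U_i$. For each $k\neq i,j$, exactly one element of $U_k$ takes $i$ to $j$, and $k$ is its only fixed point. Thus $\mu(\Sigma)=n-2$, so $b$ is coprime to $|U_i|=n-1$. Hence $U_i$ acts trivially on $B_i$, and (1) holds.

\smallskip
(d) An elation taking $i$ to $j$ is specified by its centre and its axis. The centre is any of the $r-1$ other points of the line $ij$, and the axis is any of the $r^{t-2}$ hyperplanes that contain the centre but not that line. Hence $b$ divides $(r-1)r^{t-2}$.

Write $U=U_i$, let $\omega\in B_i$, and let $h=1+r+\cdots+r^{t-2}$ be the number of lines through $i$. The group $Y_\omega$ normalises $U_\omega$ and is transitive on $\N\setminus\{i\}$. So each of these $h$ lines is fixed pointwise by the same number of non-identity elements of $U_\omega$. Each such element fixes exactly $(h-1)/r$ of the lines pointwise, and this number is coprime to $h$. Counting in two ways gives $|U_\omega|\equiv1\pmod h$. As $|U|=r^{t-1}\equiv1\pmod h$, we obtain
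\[
|U:U_\omega|\equiv1\pmod h.
\]
But $|U:U_\omega|$ divides both $b$ and $r^{t-1}$, so it is at most $r^{t-2}<h$. Thus $U_\omega=U$, and $U_i$ acts trivially on $B_i$.

Suppose now that $U_i\cap Y_j$ acts trivially on $B_j$ for some $j\neq i$. By $2$-transitivity and the last paragraph, every elation fixing $i$ then acts trivially on $B_i$. In $\PGaL_t(r)_i\cong U\rtimes\GaL_{t-1}(r)$ these elations generate $U\rtimes\SL_{t-1}(r)$, and the quotient $\GaL_1(r)$ is metacyclic. So $Y_i^{B_i}$ is metacyclic, and (2) is proved.

\smallskip
(e) As $b\geq3$, the socle $R$ of $Y_i$ acts non-trivially on $B_i$. Hence $Y_i$ is faithful on $B_i$, and $R$ has a maximal subgroup whose index divides $b$. Also $b^2$ divides $|Y_{i,j}|$, so $b$ divides $b_0$. Table~\ref{tab:sporadic} leaves only $Y=\M_{11}$ with $n=11$ and $b=6$, and $Y=\M_{12}$ with $b=12$. In the first case $Y_i=\M_{10}$ has an element of order $8$, so it cannot act faithfully on six points. In the second, the pointwise stabiliser of four elements of $\N$ is a quaternion group, regular on the other eight. So there are $\binom{12}{4}=495$ involutions with four fixed points. They have $\mu=495\cdot8/(12\cdot11)=30$, which is not divisible by $12$.
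\end{proof}

\section{Action on the alphabet}\label{sec:alphabet}

In this section $\C$, $G$ and $K$ are as in Theorem~\ref{thm:main}. The three lemmas below deal in turn with $K=1$, with a non-abelian minimal normal subgroup of $G$ inside $K$, and with an abelian one.

\begin{lemma}\label{lem:faithful}
If $q\geq5$ and $K=1$, then $G_i^{\Q_i}\leq\AGaL_1(q)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, $G_\z$ satisfies \eqref{eq:hyp} with blocks $\Q_i^\times$. We claim that $G$ satisfies \eqref{eq:hyp} with blocks $\Q_i$. Given symbols $a\in\Q_i$ and $a'\in\Q_j$ with $i\neq j$, Lemma~\ref{lem:rigid}(1) provides $\alpha\in\C$ with $\alpha_i\neq a$ and $\alpha_j\neq a'$. An element of $G$ taking $\alpha$ to $\z$ takes $a$ and $a'$ to non-zero symbols, and the claim follows.

Apply Proposition~\ref{prop:blocks} to $G$. In case (1), the $2$-transitive group $G_i^{\Q_i}$ has a non-trivial cyclic normal subgroup. So $q$ is prime and $G_i^{\Q_i}\leq\AGL_1(q)$.

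In case (2), $G$ has socle $T=\PSL_t(r)$ with $t\geq3$, and $n-1=r(1+r+\cdots+r^{t-2})$ is not a prime power. So $G_\z$ also falls under case (2), with respect to a possibly different projective space on $\N$. Let $\lambda$ and $\lambda'$ be the lines through $i$ and $j$ in the spaces for $G$ and $G_\z$, respectively. The set $\lambda\setminus\{i,j\}$ is non-empty and invariant under $G_{\z,i,j}$, whose orbits on $\N\setminus\{i,j\}$ are $\lambda'\setminus\{i,j\}$ and $\N\setminus\lambda'$. Both lines have fewer than $n/2$ points, so $\lambda=\lambda'$. The two spaces therefore coincide, and $T\leq G_\z$. However, $\mu(T)>0$, so by Lemma~\ref{lem:count}(2) some element of $T$ takes $0\in\Q_i$ to a non-zero symbol of $\Q_j$. This is a contradiction.
\end{proof}

The analysis of simple factors in the next proof follows \cite{charNT,aas}.

\begin{lemma}\label{lem:abelian}
If $q\geq5$, then every minimal normal subgroup $P$ of $G$ contained in $K$ is abelian.
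\end{lemma}

\begin{proof}
Suppose instead that $P$ is a direct product of non-abelian simple groups. For each $i$, the group $P^{\Q_i}$ is again such a product, and is a non-trivial normal subgroup of $G_i^{\Q_i}$. By Burnside's theorem it is the socle of $G_i^{\Q_i}$, so it is simple and non-regular. Thus exactly one simple factor of $P$ acts non-trivially on $\Q_i$, and the factors define a $G$-invariant partition of $\N$. A factor acting on only one $\Q_i$ would take $\z$ to a codeword of weight one. By primitivity there is therefore a single factor, so $P$ is simple and faithful on each $\Q_i$.

By the last sentence of Theorem~\ref{thm:list}, the actions of $P$ on $\Q_i$ and $\Q_j$ are equivalent for some $i\neq j$. As $q\geq3$, there are $a\in\Q_i^\times$ and $a'\in\Q_j^\times$ with $P_a=P_{a'}$. Since $G_\z$ normalises $P$ and is transitive on $\Gamma_2(\z)$, this equality holds for all $a'\in\Q_j^\times$. Then $P_a$ fixes $\Q_j$ pointwise, so $P_a=1$. Hence $P$ is regular on $\Q_i$, a contradiction.
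\end{proof}

In the remaining case we pass to an additive subcode, as in \cite[Proposition~3.5]{minimal}, and then to the field formed by its additive entrywise maps.

\begin{lemma}\label{lem:affine}
If $K$ contains a non-trivial abelian normal subgroup $P$ of $G$, then $G_i^{\Q_i}\leq\AGaL_1(q)$.
\end{lemma}

\begin{proof}
Each $P^{\Q_i}$ is a non-trivial abelian normal subgroup of $G_i^{\Q_i}$, so it is regular and elementary abelian. We may thus regard $\Q_i$ as a vector space over a prime field $\F_p$, with zero $0$ and translation group $P^{\Q_i}$. The vertex set becomes $V=\bigoplus_i\Q_i$, and $P$ consists of the translations by a non-zero subspace $\D=\z^P\subseteq\C$. Since $G$ normalises $P$, it acts on $V$ by affine maps. Their linear parts form a group $\overline G\geq G_\z$ that permutes the summands $\Q_i$ and preserves $\D$.

Let $F$ be the ring of all $e\in\prod_i\End(\Q_i)$ with $\D^e\subseteq\D$. Compare $e$ with the zero map in Lemma~\ref{lem:rigid}(2): a non-zero $e\in F$ kills no non-zero symbol. So $F$ is a finite division ring, and hence a field. Each $\Q_i$ is a vector space over $F$, and $\overline G$ normalises $F$. Thus $X=\overline GF^\times$ is a group of $F$-semilinear maps preserving $\D$. By the definition of $F$, the kernel of $X$ on $\N$ is $F^\times$. It suffices to show that $X_i^{\Q_i}\leq\GaL_1(q)$. This is clear if $\dim_F\Q_i=1$, so assume that $\dim_F\Q_i\geq2$.

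Let $B_i$ be the set of $1$-dimensional $F$-subspaces of $\Q_i$. Since $G_\z\leq X$, the group $Y=X/F^\times$ satisfies \eqref{eq:hyp}. The block size $b=(q-1)/(|F|-1)$ is at least $3$ and is coprime to $p$. Only scalars fix every member of $B_i$, so $X_i^{\Q_i}/F^\times\cong Y_i^{B_i}$. If this group is metacyclic, then $X_i^{\Q_i}$ is supersoluble, and Lemma~\ref{lem:supersoluble} finishes the proof.

Otherwise, by Proposition~\ref{prop:blocks}, $Y_i$ has a normal subgroup $U_i$ of prime power order that is trivial on $B_i$, while $U_i\cap Y_j$ is non-trivial on $B_j$ for every $j\neq i$. As $U_i\cap Y_j$ is normal in $Y_{i,j}$, which is transitive on $B_j$, the prime dividing $|U_i|$ divides $b$. So it is not $p$. The preimage of $U_i$ in $X$ induces scalars on $\Q_i$. It is therefore $F^\times\times W$, where $W\cong U_i$ is its kernel on $\Q_i$. Note that $W$ is normal in $X_i$.

For $j\neq i$, the stabiliser $W_j$ maps onto $U_i\cap Y_j$, so it acts non-trivially on $\Q_j$. It is normal in $X_{i,j}$, which contains $F^\times$ and so is transitive on $\Q_j^\times$. Hence $W_j$ fixes no non-zero vector of $\Q_j$. Now choose $\alpha\in\D$ with $\alpha_i\neq0$, and put
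\[
\beta=\sum_{w\in W}\alpha^w\in\D.
\]
Then $\beta_i=|W|\alpha_i\neq0$. For $j\neq i$, the entry $\beta_j$ is fixed by $W_j$, so it is zero. Thus $\beta$ is a codeword of weight one, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:local}, $G_i^{\Q_i}$ is $2$-transitive. If $q\leq4$, then $\Sym(\Q)=\AGaL_1(q)$ and (1) holds. If $q\geq5$, then (1) follows from Lemma~\ref{lem:faithful} when $K=1$, and from Lemmas~\ref{lem:abelian} and~\ref{lem:affine} when $K\neq1$.

The elements of $K_\z$ are entrywise maps of $\C$. By Lemma~\ref{lem:rigid}(2), only the identity fixes a non-zero symbol, so $K_\z$ acts faithfully and semi-regularly on each $\Q_i^\times$. Any two such actions of the same degree are equivalent. After renaming the non-zero symbols in each entry we therefore have $K_\z=\Diag_n(H)$, where $H=K_\z^{\Q_i}$. This proves (2).
\end{proof}

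\begin{remark}
The proof also shows that $H$ is cyclic. This is clear if $q\leq4$ or $K=1$, and otherwise $K_\z\leq F^\times$ in the proof of Lemma~\ref{lem:affine}. In particular, non-cyclic semi-regular subgroups of $\GaL_1(q)$, a possibility raised in \cite[Remark~1.3]{hawtin}, do not occur as $H$.
\end{remark}

\end{document}
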